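\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Linear and non-linear doubles]{Linear and non-linear $S$-arithmetic doubles with the same finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E18 (Primary), 20H20, 20G30, 20E06 (Secondary)}
\keywords{linear groups, profinite completion, S-arithmetic groups}

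\begin{document}

\begin{abstract}
We double $S$-arithmetic groups along two locally isomorphic quaternion groups to show that linearity is not a profinite property of finitely presented groups. There are examples in every characteristic, and there is a subgroup of $\SL_N(\Z)$ of type $F$ with the same finite quotients as a residually finite group of type $F$ that is not linear over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

A property is \emph{profinite} within a class of groups if two members of the class with isomorphic profinite completions either both have it or both lack it. The usual classes are the finitely generated and the finitely presented residually finite groups. A group is \emph{linear over} a commutative ring $B$ if it embeds in $\GL_n(B)$ for some $n$.

Linearity is a natural candidate for a profinite property. Lubotzky~\cite{Lub} characterized the finitely generated groups that are linear over $\C$ by means of chains of finite index subgroups. Whether linearity is profinite was asked by Jaikin-Zapirain--Lubotzky~\cite{JL} and by Bridson~\cite{Bri}; see \cite[Question~1.2]{Jang}. Jang~\cite{Jang} recently gave a negative answer for \emph{finitely generated} groups. Using iterated fiber products, he found a Grothendieck pair in which one group is linear over $\C$ and the other is linear over no field. The obstruction is an infinitely generated central $2$-group, and the non-linear group is still linear over a product of two fields \cite[Section~3]{Jang}. In a second pair of his, one group is linear in characteristic $p\ge5$ and the other is not linear in positive characteristic. Neither theorem asserts finite presentability.

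In this note we settle the question for \emph{finitely presented} groups. We do so in every characteristic, and with the widest possible gap: linear over $\Z$ against linear over no commutative ring.

\begin{theorem}\label{thm:main}
Let $\calO$ be the ring of $S$-integers of a global field $k$, where $|S|\ge3$ and $\calO$ is a principal ideal domain. Let $\Delta_+$ be a maximal $\calO$-order in a quaternion algebra over $k$ that ramifies at exactly two places, both in $S$, and let $\Delta_-=M_2(\calO)$. Let the norm one group $H_\pm$ of $\Delta_\pm$ act on $\Delta_\pm\cong\calO^4$ by left multiplication and set
\[ \Lambda_\pm=\SL_4(\calO)*_{H_\pm}\SL_4(\calO). \]
Then $\Lambda_\pm$ are finitely presented and residually finite, and $\widehat{\Lambda_+}\cong\widehat{\Lambda_-}$. The group $\Lambda_+$ is linear over the polynomial ring $\calO[x]$, and over $\Z$ if $\calO$ is the ring of integers of a number field, whereas $\Lambda_-$ is not linear over any commutative ring.
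\end{theorem}

Such a quaternion algebra exists whenever $S$ contains two non-complex places \cite[Th\'eor\`eme~III.3.1]{Vig}. So the theorem applies to
\[ \calO=\Z[\tfrac16],\qquad \calO=\Z[2\cos\tfrac{2\pi}7],\qquad \calO=\F_p[t,\tfrac1t,\tfrac1{t-1}] \]
with any prime $p$. In the first case one can take for $H_+$ the Hamilton quaternions of norm one with coefficients in $\Z[\frac16]$. The second ring is the ring of integers of a totally real cubic field. The second and third rings give the following.

\begin{corollary}\label{cor:fields}
Let $K$ be a field of characteristic zero, or of transcendence degree at least two over $\F_p$. Then linearity over $K$ is not profinite among finitely presented, residually finite groups. Neither is linearity over $\Z$, over some field, or over some commutative ring.
\end{corollary}

Fields of transcendence degree one over $\F_p$ are not covered, and we do not claim that our pairs are Grothendieck pairs. On the other hand, a variant of the construction gives groups that have finite classifying spaces and are \emph{good} in the sense of Serre, meaning that the group and its profinite completion have the same cohomology with finite coefficients.

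\begin{theorem}\label{thm:good}
There are two actions of a finitely generated free group $F$ on $\Z^{12}$ for which the groups
\[ \Pi_\pm=(\Z^{12}*\Z^{12})\rtimes_\pm F \]
have the following properties. Both are residually finite, good, and of type $F$, and $\widehat{\Pi_+}\cong\widehat{\Pi_-}$. The group $\Pi_+$ embeds in $\SL_N(\Z)$ for some $N$, whereas $\Pi_-$ is not linear over any commutative ring.
\end{theorem}

The proofs have two parts: identifying the profinite completions, and deciding linearity. The first part, in Sections~\ref{sec:csp} and~\ref{sec:orders}, rests on the idea of Aka~\cite{Aka} in the $S$-arithmetic form given to it by Kammeyer--Sauer~\cite{KS}. Two forms may be isomorphic at all places outside $S$ although one is $k$-isotropic and the other is not, and the \emph{congruence subgroup property (CSP)} then hides the difference from finite quotients. Quaternion algebras were used in this way in~\cite{CLRS}. As $S$-arithmetic groups are always linear, we do not compare the two forms themselves but make them the edge groups of doubles. For Theorem~\ref{thm:good} we replace CSP by Gasch\"utz's lemma, which Piwek~\cite{Piw} applied to extensions with free quotient.

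The second part, in Sections~\ref{sec:linear} and~\ref{sec:nonlinear}, shows that linearity of the double detects anisotropy. The closest earlier work here is by Douba--Tsouvalas~\cite{DT}. For $\calO=\Z[2\cos\frac{2\pi}7]$, their Theorems~1.1 and~1.6 already show that $\Lambda_-$ is not linear over a field and that $\Lambda_+$ is linear over $\R$. We need linearity over $\Z$ and positive characteristic as well, so we give independent proofs. The anisotropic norm form of $\Delta_+$ yields a faithful representation by reflections. For $\Lambda_-$, a split torus contracts a free product and forces its image to be unipotent. This kind of obstruction goes back to Wehrfritz~\cite{Weh} and Dru\c{t}u--Sapir~\cite{DS}.

\section{CSP and doubles}\label{sec:csp}

We keep the notation of Theorem~\ref{thm:main}. The set $S$ is finite and contains all archimedean places. For $v\notin S$, let $\calO_v\subset k_v$ be the valuation ring of the completion, so that $\widehat\calO=\prod_{v\notin S}\calO_v$. We use three classical results.

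\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}[(i)]
\item If $S$ contains a non-complex place and $n\ge3$, then the natural map $\widehat{\SL_n(\calO)}\to\SL_n(\widehat\calO)$ is an isomorphism.
\item Let $\Delta$ be an $\calO$-order in a quaternion algebra that splits at some place in $S$. Then the norm one group of $\Delta$ is dense in the norm one group of $\Delta\otimes_\calO\widehat\calO$.
\item An $S$-arithmetic subgroup of an absolutely almost simple $k$-group $\mathbf G$ is finitely presented if $k$ is a number field, if $\mathbf G$ is $k$-anisotropic, or if $\sum_{v\in S}\operatorname{rank}_{k_v}\mathbf G\ge3$.
\end{enumerate}
\end{theorem}

Part (i) is CSP as proved by Bass--Milnor--Serre~\cite{BMS}. Part (ii) is strong approximation \cite[Th\'eor\`eme~III.4.3]{Vig}. For (iii), see \cite[Theorem~5.11]{PR} in the number field case and \cite{Behr,BS} in the function field case.

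The \emph{double} of a group $\Gamma$ along a subgroup $H$ is the amalgam $\Gamma*_H\Gamma$ formed with the inclusion on both sides. We mark elements and subgroups of the second copy of $\Gamma$ with a prime. The next two lemmas are standard.

\begin{lemma}\label{lem:rf}
If $\Gamma$ is residually finite and $H$ is closed in its profinite topology, then $\Gamma*_H\Gamma$ is residually finite.
\end{lemma}

\begin{proof}
Nontrivial elements of $H$ survive under the map $\Gamma*_H\Gamma\to\Gamma$ that identifies the two copies. Any other nontrivial element is an alternating product of elements $g_1,\dots,g_r\in\Gamma\setminus H$ from the two copies. Choose a finite quotient $Q$ of $\Gamma$ in which no $g_j$ lies in the image $P$ of $H$. The product remains reduced, hence nontrivial, in $Q*_PQ$. This group is virtually free and so residually finite.
\end{proof}

\begin{lemma}\label{lem:doubles}
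Let $\Gamma_\pm$ be finitely generated groups with subgroups $H_\pm$. If an isomorphism $\widehat{\Gamma_+}\to\widehat{\Gamma_-}$ maps the closure $\overline{H_+}$ onto $\overline{H_-}$, then the doubles $\Gamma_\pm*_{H_\pm}\Gamma_\pm$ have isomorphic profinite completions.
\end{lemma}

\begin{proof}
A homomorphism from $\Gamma_\pm*_{H_\pm}\Gamma_\pm$ to a finite group $Q$ is the same as a pair of continuous homomorphisms $\widehat{\Gamma_\pm}\to Q$ that agree on $\overline{H_\pm}$. It is onto if and only if the two images generate $Q$. So the doubles have the same finite quotients. Since they are finitely generated, \cite[Corollary~3.2.8]{RZ} applies.
\end{proof}

\section{Quaternion orders and profinite completions}\label{sec:orders}

Let $D_\pm=\Delta_\pm\otimes_\calO k$ and $\widehat{\Delta_\pm}=\Delta_\pm\otimes_\calO\widehat\calO$. We denote the reduced norm by $\Nrd$, the norm one group of $\widehat{\Delta_\pm}$ by $\widehat{\Delta_\pm}^1$, and left multiplication with $z$ by $L_z$. As $\calO$ is principal, we can fix an $\calO$-basis of $\Delta_\pm$. Since $\det L_z=\Nrd(z)^2$, the map $h\mapsto L_h$ embeds $H_\pm$ in $\Gamma=\SL_4(\calO)$. For $\Delta_-$ we take the matrix units, ordered column by column, so that
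\[ H_-=\{\diag(h,h): h\in\SL_2(\calO)\}\le\Gamma. \]

\begin{lemma}\label{lem:local}
There is an isomorphism of $\widehat\calO$-algebras $\theta\colon\widehat{\Delta_+}\to\widehat{\Delta_-}$ that preserves the reduced norm. Moreover, $H_\pm$ is dense in $\widehat{\Delta_\pm}^1$.
\end{lemma}

\begin{proof}
For $v\notin S$, the ring $\Delta_+\otimes_\calO\calO_v$ is a maximal order in $D_+\otimes_kk_v\cong M_2(k_v)$. It is therefore conjugate to $M_2(\calO_v)$ \cite[Th\'eor\`eme~II.2.3]{Vig}. The product of these local isomorphisms is $\theta$. As $|S|\ge3$, both algebras $D_\pm$ split at some place in $S$, so Theorem~\ref{thm:classical}\,(ii) gives the density.
\end{proof}

\begin{proposition}\label{prop:completion}
The groups $\Lambda_\pm$ are finitely presented and residually finite, and $\widehat{\Lambda_+}\cong\widehat{\Lambda_-}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:classical}\,(iii), the groups $\Gamma$, $H_+$ and $H_-$ are finitely presented. Hence so are the doubles.

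The ramified places of $D_+$ are not complex, so $\widehat\Gamma=\SL_4(\widehat\calO)$ by Theorem~\ref{thm:classical}\,(i). By Lemma~\ref{lem:local}, the closure of $H_\pm$ in $\widehat\Gamma$ is
\[ \overline{H_\pm}=\{L_z: z\in\widehat{\Delta_\pm}^1\}. \]
If such an $L_z$ lies in $\Gamma$, then $z=L_z(1)\in\Delta_\pm$. Thus $\overline{H_\pm}\cap\Gamma=H_\pm$, and Lemma~\ref{lem:rf} shows that $\Lambda_\pm$ is residually finite.

In the chosen bases, $\theta$ is an element of $\GL_4(\widehat\calO)$ with $\theta L_z\theta^{-1}=L_{\theta(z)}$. Conjugation by $\theta$ is therefore an automorphism of $\widehat\Gamma$ that maps $\overline{H_+}$ onto $\overline{H_-}$. Now apply Lemma~\ref{lem:doubles}.
\end{proof}

To define the groups of Theorem~\ref{thm:good}, take $\calO=\Z[2\cos\frac{2\pi}7]$, so that $\Delta_\pm\cong\Z^{12}$ additively. Choose a free group $F$ of finite rank with epimorphisms $f_\pm\colon F\to H_\pm$. Let $\gamma\in F$ act on $\Delta_\pm$ by left multiplication with $f_\pm(\gamma)$ and set
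\[ \Gamma_\pm=\Delta_\pm\rtimes F,\qquad \Pi_\pm=\Gamma_\pm*_F\Gamma_\pm=(\Delta_\pm*\Delta_\pm')\rtimes F. \]

\begin{proposition}\label{prop:completion2}
The groups $\Pi_\pm$ are residually finite, good, and of type $F$, and $\widehat{\Pi_+}\cong\widehat{\Pi_-}$.
\end{proposition}

\begin{proof}
The group $\Gamma_\pm$ is residually finite, and $F$ is the intersection of the finite index subgroups $m\Delta_\pm\rtimes F$ for $m\ge1$. So Lemma~\ref{lem:rf} applies. A bundle over a finite rose whose fiber is a wedge of two $12$-tori is a finite classifying space for $\Pi_\pm$. The groups $\Z^{12}*\Z^{12}$ and $F$ are good, and an extension of good groups with kernel of type $F$ is good; see \cite[Section~3]{GJZ} and \cite[I.2.6]{Serre}.

We have $\widehat{\Gamma_\pm}=\widehat{\Delta_\pm}\rtimes\widehat F$, where $\widehat F$ acts through the continuous extension $\widehat{f_\pm}\colon\widehat F\to\widehat{\Delta_\pm}^1$. This map is onto by Lemma~\ref{lem:local}. Gasch\"utz's lemma says that along an epimorphism from an $r$-generated profinite group, every topologically generating $r$-tuple lifts to a topologically generating $r$-tuple \cite[Lemma~2.2]{Piw}. Lift along $\widehat{f_-}$ the image of a basis of $F$ under $\theta\circ\widehat{f_+}$. This defines a surjective endomorphism $\varphi$ of $\widehat F$ with $\widehat{f_-}\circ\varphi=\theta\circ\widehat{f_+}$. It is an automorphism because finitely generated profinite groups are Hopfian. Hence $(z,\gamma)\mapsto(\theta(z),\varphi(\gamma))$ is an isomorphism $\widehat{\Gamma_+}\to\widehat{\Gamma_-}$ that preserves $\widehat F$, and Lemma~\ref{lem:doubles} applies.
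\end{proof}

\section{Anisotropic norm forms and linearity}\label{sec:linear}

Let $R$ be a principal ideal domain and $H\le G\le\GL_n(R)$. Call $c\colon G\to R$ a \emph{separating polynomial} for $H$ if it is a polynomial over $R$ in the matrix entries and
\[ c(h_1gh_2)=c(g),\qquad c(g)=0\iff g\in H \]
for all $g\in G$ and $h_1,h_2\in H$.

Part (i) of the next proposition is a variant of \cite[Theorem~2.1]{DT}. Part (ii) uses the positivity argument that underlies the theorem of Tits and Vinberg on linear reflection groups~\cite{Vin}. For trivial $H$, it is known from the work of Danciger--Gu\'eritaud--Kassel on free products \cite[Corollary~1.10]{DGK}.

\begin{proposition}\label{prop:reflection}
Suppose that $H$ has a separating polynomial $c$.
\begin{enumerate}[(i)]
\item The double $G*_HG$ is linear over $R[x]$.
\item If $R$ is the ring of integers of a number field, then $G*_HG$ embeds in $\SL_N(\Z)$ for some $N$.
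\end{enumerate}
\end{proposition}

\begin{proof}
Adjoining an involution $\sigma$ that swaps the two copies of $G$, we embed the double in
\[ \widetilde G=\langle G,\sigma\mid\sigma^2=1,\ \sigma h=h\sigma\ (h\in H)\rangle=W\rtimes G. \]
Here $W$ is the free product of the groups $\langle\sigma_i\rangle\cong\Z/2$, where $\sigma_i=g\sigma g^{-1}$ for $i=gH\in G/H$. The projection $\widetilde G\to G\le\GL_n(R)$ has kernel $W$. Taking direct sums, it is enough to find a representation of $\widetilde G$ that is faithful on $W$.

Let $G$ act on functions $\phi\colon G\to R$ by $(g\phi)(X)=\phi(Xg)$, and let $M$ be the $R$-span of the orbit of $c$. It consists of polynomial functions of bounded degree, so it is finitely generated. Being torsion-free, it is free. The group $H$ fixes $c$, and $\phi(h)=\phi(1)$ for all $\phi\in M$ and $h\in H$. Put
\[ V=(M\oplus R\xi\oplus R\eta)\otimes_RR[x], \]
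where $G$ fixes $\xi$ and $\eta$. Let $\lambda\colon V\to R[x]$ be the $\xi$-coordinate. Define a vector $\alpha$ and a linear form $\beta$ by
\[ \alpha=c+\xi,\qquad \beta(\phi)=-x\,\phi(1)\quad(\phi\in M),\qquad\beta(\xi)=2,\qquad\beta(\eta)=-1. \]
Both are $H$-invariant, and $\beta(\alpha)=2$ because $c(1)=0$. So $u\mapsto u-\beta(u)\alpha$ is an involution that commutes with $H$. Letting $\sigma$ act by it gives a representation of $\widetilde G$ on $V$.

For $i=g_iH$ set $\alpha_i=g_i\alpha$ and $\beta_i=\beta\circ g_i^{-1}$, and write $c_{ij}=c(g_i^{-1}g_j)$. Then $\sigma_iu=u-\beta_i(u)\alpha_i$ and
\[ \beta_i(\alpha_j)=2-xc_{ij},\qquad\beta_i(\eta)=-1,\qquad\lambda(\alpha_i)=1. \]
Moreover, $c_{ij}=0$ if and only if $i=j$. A nontrivial element of $W$ has the form $w=\sigma_{i_r}\cdots\sigma_{i_1}$ with $r\ge1$ and $i_j\ne i_{j+1}$. By induction on $j$,
\[ \sigma_{i_j}\cdots\sigma_{i_1}\eta=\eta+\sum_{l\le j}m_l\alpha_{i_l},\qquad\text{where}\quad m_j=1+\sum_{l<j}m_l\,(xc_{i_ji_l}-2). \]
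Since $\lambda(\eta)=0$, it suffices to show that $\lambda(w\eta)=m_1+\dots+m_r$ is nonzero.

\smallskip\noindent(i): We have $m_1=1$ and $c_{i_ji_{j-1}}\ne0$. By the recursion, $m_j\in R[x]$ has degree exactly $j-1$. So the sum is nonzero.

\smallskip\noindent(ii): Let $d$ be the degree of the number field. A $\Z$-basis of $R$ containing $1$ gives an embedding $G\le\GL_{nd}(\Z)$ in which the coordinates of the old matrix entries occur among the new entries. The square of the field norm of $c$ is then a separating polynomial over $\Z$. So we may assume that $R=\Z$ and that $c_{ij}\ge1$ for $i\neq j$. Specialize $x$ to $4$.

Let $n_i^j$ be the sum of those $m_l$ with $l\le j$ and $i_l=i$. We claim that $n_i^j\ge0$ for all $i$, and that $n^j_{i_j}>n_i^j$ for $i\ne i_j$. This is clear for $j=1$. Assume it for $j$ and put $a=i_j$ and $b=i_{j+1}$. In the next step only the entry with index $b$ changes, and
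\[ n_b^{j+1}=n_b^j+1-2n_b^j+\sum_{i\ne b}n_i^j\,(4c_{bi}-2)\ \ge\ 1-n_b^j+2n_a^j\ >\ n_a^j. \]
This proves the claim, and so $\lambda(w\eta)=\sum_in_i^r>0$. We obtain a faithful integral representation of $\widetilde G$. Its direct sum with its determinant takes values in $\SL_N(\Z)$.
\end{proof}

The norm form of the division algebra $D_+$ is anisotropic. This is what produces separating polynomials.

\begin{lemma}\label{lem:separating}
The subgroup $H_+\le\SL_4(\calO)$ has a separating polynomial. So does $F\le\Gamma_+$, for a suitable embedding $\Gamma_+\le\GL_7(\calO)$.
\end{lemma}

\begin{proof}
Let $\omega_0=1,\omega_1,\omega_2,\omega_3$ be a $k$-basis of $D_+$. Because $D_+\otimes_kD_+^{\mathrm{op}}\cong\End_k(D_+)$, each $g\in\End_k(D_+)$ can be written uniquely as
\[ g(y)=\sum_{j=0}^3z_j(g)\,y\,\omega_j \]
with $z_j(g)\in D_+$ depending $k$-linearly on $g$. We have $z_j(L_{h_1}gL_{h_2})=h_1z_j(g)h_2$. So the polynomials
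\[ c_0(g)=\Nrd(z_0(g))-1,\qquad c_j(g)=\Nrd(z_j(g))\quad(j=1,2,3) \]
are invariant under $H_+$ on both sides, and they vanish on $H_+$. Conversely, suppose they all vanish at $g\in\SL_4(\calO)$. Anisotropy gives $z_j(g)=0$ for $j\ge1$. Hence $g=L_z$ with $z=g(1)\in\Delta_+$ and $\Nrd(z)=1$, that is, $g\in H_+$.

Let $\pi\in\calO$ be a prime element. The form $\Phi(X,Y)=X^2-\pi Y^2$ has no nontrivial zero in $k^2$. After clearing denominators, $\Phi(\Phi(c_0,c_1),\Phi(c_2,c_3))$ is a separating polynomial.

For the second statement, embed $\Gamma_+$ in $\GL_5(\calO)\times\SL_2(\Z)\le\GL_7(\calO)$ by its affine action on $\Delta_+\cong\calO^4$ and a faithful representation of $F$. Then $c(z,\gamma)=\Nrd(z)$ is a separating polynomial for $F$.
\end{proof}

\section{Split tori and non-linearity}\label{sec:nonlinear}

We first pass from commutative rings to fields.

\begin{lemma}\label{lem:rings}
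Let $\Lambda$ be a finitely generated group. Suppose non-solvable subgroups $E_I\le\Lambda$ are given for the nonzero ideals $I\subset\calO$, with $E_I\le E_J$ for $I\subset J$. Suppose that for every representation $\rho\colon\Lambda\to\GL_n(K)$ over an algebraically closed field, some $\rho(E_I)$ consists of unipotent matrices. Then $\Lambda$ is not linear over any commutative ring.
\end{lemma}

\begin{proof}
Consider a homomorphism $\Lambda\to\GL_n(B)$. We may assume that the ring $B$ is finitely generated. Then it has finitely many minimal primes $\mathfrak p_j$, and their intersection $\mathfrak n$ is a nilpotent ideal. Intersecting finitely many ideals of $\calO$, we find one $I$ for which $E_I$ has unipotent image in every $\GL_n(B/\mathfrak p_j)$. By Kolchin's theorem, the image of $E_I$ in $\GL_n(B/\mathfrak n)$ is nilpotent. The kernel of $\GL_n(B)\to\GL_n(B/\mathfrak n)$ is nilpotent as well. So $E_I$ has solvable image in $\GL_n(B)$, and the homomorphism is not injective.
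\end{proof}

For $\Lambda_-$ we want to conjugate a root subgroup by $\diag(a,a^{-1},a,a^{-1})$ and let $a$ tend to zero. The units of $\calO$ do not suffice for this, but there is enough room in a Zariski closure. An \emph{algebraic ring} over $K$ is an affine variety with the structure of a commutative unital ring whose operations are regular maps. The next lemma is due to Kassabov--Sapir~\cite{KaSa}; see also \cite[Theorem~3.1]{Rap}. We write $e_{ij}(b)$ for elementary matrices.

\begin{lemma}\label{lem:algring}
Let $\tau\colon\SL_4(\calO)\to\mathbf L(K)$ be a homomorphism to a linear algebraic group over an algebraically closed field $K$. Then there are an algebraic ring $A$, a ring homomorphism $\iota\colon\calO\to A$ with dense image, and regular maps $\psi_{ij}\colon A\to\mathbf L(K)$ that satisfy the Steinberg relations and $\psi_{ij}(\iota(b))=\tau(e_{ij}(b))$.
\end{lemma}

\begin{proof}
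Put $\iota(b)=\tau(e_{13}(b))$ and let $A$ be the Zariski closure of $\iota(\calO)$. Choose signed permutation matrices in $\SL_4(\calO)$ that conjugate $e_{13}(b)$ to $e_{ij}(b)$ for all $b$, and let $\psi_{ij}$ be conjugation by their images under $\tau$. Define the sum in $A$ by the group law of $\mathbf L$, and the product of $a$ and $b$ as the commutator $[\psi_{12}(a),\psi_{23}(b)]$. On $\iota(\calO)$ these are the operations coming from $\calO$. By density, products lie in $A$, and the ring axioms and the Steinberg relations hold on all of $A$.
\end{proof}

\begin{lemma}\label{lem:limit}
There are a nonzero ideal $I\subset\calO$ and an element $a_0$ in the Zariski closure of $A^\times$ such that $a_0\,\iota(I)=0$.
\end{lemma}

\begin{proof}
The identity component $A^\circ$ of $(A,+)$ is an open ideal of finite index. So $I=\iota^{-1}(A^\circ)$ is a nonzero ideal, say $I=d\calO$, and $\iota(I)$ is dense in $A^\circ$. As $I^2$ has finite index in $I$ and $A^\circ$ is connected, $\iota(I^2)=\iota(d)\iota(I)$ is also dense in $A^\circ$. Multiplication by $\iota(d)$ is thus an endomorphism of the algebraic group $A^\circ$ with dense image, and hence it is onto. Choose $\varepsilon\in A^\circ$ with $\iota(d)\varepsilon=\iota(d)$. Then $a_0=1-\varepsilon$ annihilates $\iota(I)$ and lies in the irreducible variety $1+A^\circ$.

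It remains to see that the units are dense in $1+A^\circ$. Let $U$ be the set of $a\in1+A^\circ$ whose annihilator in $A^\circ$ is finite. It contains $1$. It is open by the semicontinuity of fiber dimension, applied to the projection of $\{(a,b)\in A\times A^\circ:ab=0\}$ to $A$ along the section $b=0$. So $U$ is dense. For $a\in U$ we have $aA^\circ=A^\circ$. Thus $1-a=ab$ for some $b$, and $a(1+b)=1$.
\end{proof}

\begin{proposition}\label{prop:nonlinear}
The group $\Lambda_-$ is not linear over any commutative ring.
\end{proposition}

\begin{proof}
Let $E_I\le\Lambda_-$ be generated by $e_{14}(I)$ and $e_{14}(I)'$. Since $e_{14}(I)$ meets the block diagonal group $H_-$ trivially, $E_I$ is a free product of two infinite groups. In particular, it is not solvable. We verify the remaining hypothesis of Lemma~\ref{lem:rings}.

Given $\rho\colon\Lambda_-\to\GL_n(K)$, apply Lemmas~\ref{lem:algring} and~\ref{lem:limit} to
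\[ \tau\colon\SL_4(\calO)\to\GL_n(K)\times\GL_n(K),\qquad\tau(g)=(\rho(g),\rho(g')). \]
The group $\tau(H_-)$ lies in the diagonal subgroup of the product. By density, so do
\[ u(a)=\psi_{12}(a)\psi_{34}(a)\qquad\text{and}\qquad\bar u(a)=\psi_{21}(a)\psi_{43}(a) \]
for all $a\in A$. For $a\in A^\times$ we can therefore write
\[ u(a)\,\bar u(-a^{-1})\,u(a)\,u(-1)\,\bar u(1)\,u(-1)=(h_a,h_a). \]
As $\psi_{12},\psi_{21}$ commute with $\psi_{34},\psi_{43}$, this is the image of the element $h_{12}(a)h_{34}(a)$ of the Steinberg group of $A$. That element acts on the root subgroups like the matrix $\diag(a,a^{-1},a,a^{-1})$; see \cite[\S9]{Mil}. Writing $\psi_{14}=(\zeta_1,\zeta_2)$, we get
\[ h_a\,\zeta_\nu(b)\,h_a^{-1}=\zeta_\nu(a^2b)\qquad(a\in A^\times,\ b\in A,\ \nu=1,2). \]

Let $I$ and $a_0$ be as in Lemma~\ref{lem:limit}. Every element of $\rho(E_I)$ is the value at $a=1$ of a regular map
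\[ T\colon A\to\GL_n(K),\qquad T(a)=\zeta_{\nu_1}(a^2b_1)\cdots\zeta_{\nu_r}(a^2b_r), \]
with $b_1,\dots,b_r\in\iota(I)$. For units $a$ we have $T(a)=h_aT(1)h_a^{-1}$. So the characteristic polynomial of $T(a)$ is constant on the closure of $A^\times$. Since $T(a_0)$ is the identity matrix, $T(1)$ is unipotent.
\end{proof}

\begin{proposition}\label{prop:nonlinear2}
The group $\Pi_-$ is not linear over any commutative ring.
\end{proposition}

\begin{proof}
Let $N\subset M_2(k)$ be the space of matrices whose second row is zero, and let $N_I=N\cap M_2(I)\le\Delta_-$. We apply Lemma~\ref{lem:rings} to the subgroups $E_I=N_I*N_I'$.

Let $\rho\colon\Pi_-\to\GL_n(K)$ be given. The eigenvalues of the commutative groups $\rho(\Delta_-)$ and $\rho(\Delta_-')$ form two finite sets of characters $\Delta_-\to K^\times$, each of which is permuted by $F$. A finite index subgroup of $F$ fixes all these characters. Its image in $H_-=\SL_2(\calO)$ contains $e_{12}(m)$ and $e_{21}(m)$ for some integer $m\ge1$. So the characters are trivial on
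\[ (e_{12}(m)-1)\Delta_-+(e_{21}(m)-1)\Delta_-=m\Delta_-. \]
Thus $\rho(m\Delta_-)$ and $\rho(m\Delta_-')$ are unipotent. If $K$ has characteristic $p>0$, it follows that $\rho(E_I)$ is trivial for $I=mp^n\calO$.

If $K$ has characteristic zero, then $z\mapsto\log\rho(z)$ and $z\mapsto\log\rho(z')$ extend from $m\Delta_-$ to $\Q$-linear maps $\ell_1,\ell_2\colon M_2(k)\to M_n(K)$. They satisfy $\ell_\nu(f_-(\gamma)z)=\rho(\gamma)\ell_\nu(z)\rho(\gamma)^{-1}$ for $\gamma\in F$. For $z_1,\dots,z_r\in N$ with $r\ge1$, the polynomial function
\[ g\longmapsto\tr\bigl(\ell_{\nu_1}(gz_1)\cdots\ell_{\nu_r}(gz_r)\bigr),\qquad g\in M_2(\Q), \]
is therefore constant on $\SL_2(\Z)$, and by Zariski density on $\SL_2(\Q)$. Its value at $\diag(2,\frac12)$ is $2^r$ times its value at the identity, so this constant is zero. Hence the trace vanishes on the non-unital algebra $\mathfrak a$ generated by $\ell_1(N)$ and $\ell_2(N)$, and $\mathfrak a$ consists of nilpotent matrices. For $I=m\calO$ we have $\rho(E_I)\subset1+\mathfrak a$, as required.
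\end{proof}

We can now assemble the main results.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:good}]
The finiteness properties, residual finiteness, goodness of $\Pi_\pm$, and the isomorphisms of profinite completions are Propositions~\ref{prop:completion} and~\ref{prop:completion2}. By Lemma~\ref{lem:separating}, Proposition~\ref{prop:reflection} applies to $\Lambda_+$ and to $\Pi_+$. So $\Lambda_+$ is linear over $\calO[x]$, and over $\Z$ if $\calO$ is a ring of integers, and $\Pi_+$ embeds in some $\SL_N(\Z)$. By Propositions~\ref{prop:nonlinear} and~\ref{prop:nonlinear2}, neither $\Lambda_-$ nor $\Pi_-$ is linear over a commutative ring.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aka} M. Aka, \emph{Profinite completions and Kazhdan's property (T)}, Groups Geom. Dyn. 6 (2012), 221--229.

\bibitem{BMS} H. Bass, J. Milnor, and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES 33 (1967), 59--137.

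\bibitem{Behr} H. Behr, \emph{Arithmetic groups over function fields I}, J. Reine Angew. Math. 495 (1998), 79--118.

\bibitem{BS} A. Borel and J.-P. Serre, \emph{Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology 15 (1976), 211--232.

\bibitem{Bri} M. R. Bridson, \emph{Chasing finite shadows of infinite groups through geometry}, survey for the 9th European Congress of Mathematics.

\bibitem{CLRS} T. Cheetham-West, A. Lubotzky, A. W. Reid, and R. Spitler, \emph{Property FA is not a profinite property}, Groups Geom. Dyn. 19 (2025); arXiv:2212.08207.

\bibitem{DGK} J. Danciger, F. Gu\'eritaud, and F. Kassel, \emph{Combination theorems in convex projective geometry}, arXiv:2407.09439.

\bibitem{DT} S. Douba and K. Tsouvalas, \emph{Matrix entries, unipotents, and linearity of amalgams}, arXiv:2603.23969.

\bibitem{DS} C. Dru\c{t}u and M. Sapir, \emph{Non-linear residually finite groups}, J. Algebra 284 (2005), 174--178.

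\bibitem{GJZ} F. Grunewald, A. Jaikin-Zapirain, and P. Zalesskii, \emph{Cohomological goodness and the profinite completion of Bianchi groups}, Duke Math. J. 144 (2008), 53--72.

\bibitem{JL} A. Jaikin-Zapirain and A. Lubotzky, \emph{Some remarks on Grothendieck pairs}, Groups Geom. Dyn. 19 (2025).

\bibitem{Jang} W. Jang, \emph{A faithful representation and profinite completion}, arXiv:2611.01672.

\bibitem{KS} H. Kammeyer and R. Sauer, \emph{$S$-arithmetic spinor groups with the same finite quotients and distinct $\ell^2$-cohomology}, Groups Geom. Dyn. 14 (2020), 857--869.

\bibitem{KaSa} M. Kassabov and M. Sapir, \emph{Nonlinearity of matrix groups}, J. Topol. Anal. 1 (2009), 251--260.

\bibitem{Lub} A. Lubotzky, \emph{A group theoretic characterization of linear groups}, J. Algebra 113 (1988), 207--214.

\bibitem{Mil} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton University Press, 1971.

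\bibitem{Piw} P. Piwek, \emph{Lack of profinite rigidity among extensions with free quotient}, arXiv:2311.18079.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Rap} I. A. Rapinchuk, \emph{Linear representations of Chevalley groups over commutative rings}, Proc. Lond. Math. Soc. 102 (2011), 951--983; arXiv:1005.0422.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, Springer, 2000.

\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Vig} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, Springer, 1980.

\bibitem{Vin} \`E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971), 1083--1119.

\bibitem{Weh} B. A. F. Wehrfritz, \emph{Generalized free products of linear groups}, Proc. London Math. Soc. 27 (1973), 402--424.

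\end{thebibliography}

\end{document}
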